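\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\HS}{{\mathfrak S^2}}
\newcommand{\eF}{\varepsilon_{\rm F}}
\newcommand{\eM}{\varepsilon_{\rm M}}
\newcommand{\be}{\bar\varepsilon}
\newcommand{\Ep}{E_{\rm per}}
\newcommand{\Vp}{V_{\rm per}}
\newcommand{\one}{\mathbf 1}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jp}[1]{\langle#1\rangle}
\DeclareMathOperator{\Tr}{Tr}
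\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}\ }

\title[Binding and absence of binding of polarons]{Binding and absence of binding of polarons\\ in a mean-field quantum crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the model of Lewin and Rougerie in which $N$ electrons polarize the Fermi sea of a reduced Hartree--Fock crystal. Their existence theorem concerns insulators and, for $N\ge2$, is conditional on binding inequalities. We first extend the existence statement to crystals without a gap. We then test the inequalities. For every mass and every $N$ they hold in some insulator. For light polarons they hold in every gapless crystal, and in every insulator whose Fermi level is close to the valence band. At a fixed Fermi level inside a gap, on the contrary, the number of light polarons that can bind is bounded in terms of the dielectric constant. In some insulators no $N\geq2$ binds.
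\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An electron placed in a crystal repels the electrons of the host and is attracted by the deficit of charge that it leaves. If this localizes it, the bound state is called a \emph{polaron}. Several electrons may share one deformation and form an \emph{$N$-polaron}, provided that the gain exceeds their mutual repulsion.

The competition is well understood when the host is a continuous dielectric, as in Pekar's model. One polaron always exists \cite{Lieb}. For each $N$, the $N$-polaron exists if the dielectric constant is large \cite{Lewin}. No $N\ge2$ binds if it is close to one \cite{FLST}.

Lewin and Rougerie \cite{LR1,LR2} replaced the continuous medium by the microscopic crystal of Canc\`es, Deleurence and Lewin \cite{CDL}. Let $E(N)$ be the lowest energy of $N$ added particles of mass $m$. Assuming that the crystal is an insulator, they proved in \cite{LR2} that $E(1)$ is attained. For $N\ge2$ they proved an HVZ theorem: all minimizing sequences are compact up to translations if and only if
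\begin{equation}\label{eq:HVZ}
E(N)<E(k)+E(N-k),\qquad k=1,\dots,N-1.
\end{equation}
They left the validity of \eqref{eq:HVZ} open, and expected it to depend on the crystal. To our knowledge it has only been verified when $m$ is small and the same inequalities hold in Pekar's model, which is the limit $m\to0$ \cite{LR1}. We know of no earlier case in which it was shown to fail. The limit theorem cannot provide one, because it leaves an error $o(m)$ whereas failure of \eqref{eq:HVZ} is an exact equality.

In this paper we remove the gap assumption from the existence statement, for all masses (Theorem~\ref{th:exist}). We prove \eqref{eq:HVZ} in new regimes, which include suitable insulators at the physical mass $m=1$ (Theorem~\ref{th:bind}). We also prove non-existence, uniformly in $N$ (Theorem~\ref{th:nobind}). This confirms the expectation of \cite{LR2}, and gives a dichotomy: every number of polarons binds in the limit $m\to0$ if and only if the crystal is gapless.

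Some questions remain. We do not prove that binding is \emph{necessary} for compactness in a gapless crystal. Our non-existence results require $m$ to be small, so we do not decide \eqref{eq:HVZ} for an arbitrary crystal at an arbitrary mass.

The proofs rest on two descriptions of screening. Without a gap, a slowly varying charge is screened completely, whatever the shape of the Fermi surface. At conical points this is due to a logarithmic divergence like that of the Dirac vacuum \cite{HLS}; for screening at positive temperature see \cite{Levitt}. With a gap, the nonlinear response to a weak potential has a kernel that is pointwise close to Pekar's. The Bloch analysis of the linear response is close to \cite{CL,CLT}. We use geometric localization and the van der Waals binding theorem of \cite{Lewin}. Averaging over cutting planes comes from the liquid drop model \cite{FKN}. The idea that a Coulomb tail prevents splitting at threshold is taken from \cite{FLS}.

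\section{Statement of the main results}

\subsection{The mean-field crystal}

Let $\cL\subset\R^3$ be a lattice with unit cell $\Omega$. Let $\mu_{\rm per}\geq0$ be a periodic measure with $\mu_{\rm per}(\Omega)=Z\in\{1,2,\dots\}$. The Fermi sea $P$ is the solution \cite[Theorem 1]{CDL} of
\begin{equation}\label{eq:rHF}
P=\one(H<\eF),\quad H=-\tfrac12\Delta+\Vp,\quad -\Delta\Vp=4\pi(\rho_P-\mu_{\rm per}),\quad \int_\Omega\rho_P=Z .
\end{equation}
The periodic potential $\Vp$ is in $L^2_{\rm loc}$, so $H$ has absolutely continuous spectrum \cite{Thomas}. Put
\[
h=H-\eF,\qquad \Sigma=\sup\big(\sigma(H)\cap(-\infty,\eF)\big),\qquad g=\eF-\Sigma .
\]
The number $g\geq 0$ is the cost of removing an electron.

\begin{assumption}[Choice of the Fermi level]
Either $\eF\notin\sigma(H)$, and we call the crystal an \emph{insulator}, or $g=0$, and we call it \emph{gapless}.
\end{assumption}

This excludes no crystal. If the $Z$th and $(Z+1)$st bands are separated, we take $\eF$ in between, as in \cite{LR2}. Otherwise $g=0$ automatically.

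Write $\varphi_\nu=\nu*|x|^{-1}$ and $\norm\nu_\cC^2=\int\nu\varphi_\nu$, and let $\cC\supset L^{6/5}$ be the corresponding Hilbert space. For $-P\le Q\le1-P$ let
\[
T(Q)=\Tr|h|^{1/2}\big(P^\perp QP^\perp-PQP\big)|h|^{1/2}\in[0,\infty].
\]
If $T(Q)<\infty$, then $Q$ has a density $\rho_Q\in L^1_{\rm loc}$ (see the proof of Lemma~\ref{lem:basic}). We call $Q$ \emph{admissible} if moreover $\rho_Q\in\cC$. The energy of the crystal in the presence of a charge $\nu\in\cC$ is
\begin{equation}\label{eq:F}
F[\nu]=G[\nu]-\tfrac12\norm\nu_\cC^2,\qquad G[\nu]=\inf_{Q\text{ admissible}}\Big(T(Q)+\tfrac12\norm{\nu+\rho_Q}_\cC^2\Big).
\end{equation}
For insulators $F$ is exactly the functional $F_{\rm crys}$ of \cite{LR2}. The energy $T$ was studied without a gap in \cite{FLLS}.

Let $\nu_\lambda=\lambda^{-3}\nu(\cdot/\lambda)$. An insulator has a dielectric matrix $\eM>1$ such that, for smooth compactly supported $\nu$,
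\begin{equation}\label{eq:macro}
\lim_{\lambda\to\infty}\lambda G[\nu_\lambda]=\frac12\iint w_{\eM}(x-y)\nu(x)\nu(y)\,dx\,dy,\qquad w_\varepsilon(x)=\frac{(\det\varepsilon)^{-1/2}}{(x\cdot\varepsilon^{-1}x)^{1/2}} ,
\end{equation}
see \cite{CL,LR1}. We denote by $\be$ its largest eigenvalue, so that $w_{\eM}(x)\ge1/(\be|x|)$.

\subsection{The small polaron}

For a normalized antisymmetric $\Psi\in H^1(\R^{3N})$ with density $\rho_\Psi$, let
\[
\cE[\Psi]=\jp{\Psi,H(N)\Psi}+F[\rho_\Psi],\qquad H(N)=\sum_{i=1}^N\Big(-\frac{\Delta_i}{2m}+\Vp(x_i)\Big)+\sum_{i<j}\frac1{|x_i-x_j|}.
\]
Let $E(N)=\inf\cE$, $E(0)=0$ and $\Ep=\inf\sigma(H(1))$. The binding condition is
\begin{equation}\tag{$B_N$}
E(N)<E(k_1)+\dots+E(k_J)\quad\text{whenever }J\ge2,\ k_j\geq1,\ k_1+\dots+k_J=N .
\end{equation}
In an insulator $E$ is subadditive \cite[Section 5]{LR2}, and $(B_N)$ is the same as \eqref{eq:HVZ}.

Pekar's functional $\cE^{\rm P}_\varepsilon$, with infimum $E^{\rm P}_\varepsilon(N)$, is obtained by taking $m=1$ and $\Vp=0$, and replacing $G[\rho]$ by $\frac12\iint w_\varepsilon(x-y)\rho(x)\rho(y)$. We allow $\varepsilon=\infty$, with $w_\infty=0$.

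\begin{theorem}[Existence without a gap]\label{th:exist}
For every crystal and every $m>0$ we have $E(1)<\Ep$. If $N=1$, or if $(B_N)$ holds, then every minimizing sequence for $E(N)$ has a subsequence which, after lattice translations, converges in $H^1(\R^{3N})$ to a minimizer.
\end{theorem}

\begin{theorem}[Binding]\label{th:bind}
Let $N\ge2$. Then $(B_2),\dots,(B_N)$ hold in each of the following cases.
\begin{enumerate}
\item The crystal is arbitrary, $m\le m_N$ and $g\le\kappa_Nm$. Here $\kappa_N>0$ depends only on $N$, and $m_N>0$ depends on $N$ and on $H$ but not on the position of $\eF$ in the gap.
\item The mass $m>0$ is arbitrary, and the crystal is a suitable insulator depending on $m$ and $N$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Absence of binding]\label{th:nobind}
There is a universal constant $C_0$ with the following property. Fix an insulator and its Fermi level. There is $m_0>0$, independent of $N$, such that for $m\le m_0$ the problem $E(N)$ has no minimizer if either
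\begin{enumerate}
\item $N\ge N_*:=\be\big(1+C_0\sqrt{\be-1}\,\big)$, or
\item the problem $E^{\rm P}_{\eM}(N)$ has no minimizer.
\end{enumerate}
There are insulators with $N_*<2$. For them and for $m\le m_0$, we have $E(N)=NE(1)$ for all $N$, and only $E(1)$ is attained.
\end{theorem}

\begin{corollary}[Light polarons]
Fix a crystal and its Fermi level. The crystal is gapless if and only if, for every $N$, $E(N)$ is attained for all sufficiently small $m$.
\end{corollary}

Condition (2) is a converse to the existence criterion of \cite{LR2}. The two together decide the existence of light $N$-polarons in an insulator, except when Pekar's problem has a minimizer while one of its binding inequalities is an equality. Take for example $N=2$ and $\eM$ scalar. By scaling and monotonicity in the repulsion, Pekar's bipolaron has a critical value $\varepsilon_c\in(1,\infty)$: it binds above $\varepsilon_c$ and has no minimizer below. Light bipolarons in the crystal therefore exist if $\eM>\varepsilon_c$ and do not exist if $\eM<\varepsilon_c$.

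Section~\ref{sec:crystal} contains the properties of $F$ that we need. The three theorems are proved in Sections~\ref{sec:exist}, \ref{sec:bind} and \ref{sec:nobind}.

\section{Properties of the crystal energy}\label{sec:crystal}

\subsection{Concavity, continuity and decoupling}

\begin{lemma}[Basic properties]\label{lem:basic}\leavevmode
\begin{enumerate}
\item The infimum \eqref{eq:F} is attained at some $Q$, and the densities of any minimizing sequence converge to $\rho_Q$ strongly in $\cC$.
\item $F$ is concave, $\cL$-invariant and Lipschitz on bounded sets, and $-\frac12\norm\nu_\cC^2\le F[\nu]\le0$. The function $\sqrt{2G}$ is $1$-Lipschitz. The function $G$ is convex, with Lipschitz gradient $V[\nu]:=\varphi_{\nu+\rho_Q}$.
\item If $x_n^1,\dots,x_n^J\in\cL$ and $|x_n^i-x_n^j|\to\infty$ for $i\ne j$, then
\[
\liminf_{n\to\infty}F\Big[\sum_j\nu^j(\cdot-x_n^j)\Big]\ge\sum_jF[\nu^j].
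\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi=\one(h\le1)$. The constraint on $Q$ gives $Q^2\le P^\perp QP^\perp-PQP$. Hence $\norm{\Pi^\perp Q}_\HS^2$ and the trace of the positive operator $h^{1/2}\Pi^\perp Q\Pi^\perp h^{1/2}$ are at most $T(Q)$. If $f$ is bounded with compact support, then $\Pi f\Pi$ is trace-class, $f\Pi$ is Hilbert--Schmidt, and $h^{-1/2}\Pi^\perp f\Pi^\perp h^{-1/2}$ is compact. Splitting $Q$ along $\Pi$ shows that $Q$ is locally trace-class. It also shows that $\rho_{Q_n}\to\rho_Q$ as distributions if $Q_n\wto Q$ weakly with $T(Q_n)$ bounded. Since $T$ is affine and lower semicontinuous, (1) follows from weak compactness and the parallelogram law.

For (2), $F$ is an infimum of affine functions, and $G$ is the partial infimum of a jointly convex function. The trial state $Q$ gives $G[\nu+f]\le G[\nu]+\int V[\nu]f+\frac12\norm f_\cC^2$, which identifies the gradient and shows that it is Lipschitz. The remaining claims are immediate from \eqref{eq:F}.

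For (3), take minimizers $Q_n$, and let $Q^j$ be weak limits of their translates by $x_n^j$. The energy $T(Q_n)$ is the trace of a positive operator. Testing it on finite orthonormal families in $C_c^\infty$, translated to the points $x_n^j$, gives $\liminf T(Q_n)\ge\sum_jT(Q^j)$. Asymptotic orthogonality in $\cC$ gives $\liminf\norm{\rho_{Q_n}}_\cC^2\ge\sum_j\norm{\rho_{Q^j}}_\cC^2$. The terms linear in $\nu^j$ converge.
\end{proof}

\subsection{Complete screening}

We shall use two elementary facts. A bounded periodic function $\theta$ of mean zero is the divergence of a bounded periodic field. For a Schwartz function $\nu$, this gives
\begin{equation}\label{eq:osc}
\norm{\theta\nu_\lambda}_\cC\le C_\nu\norm\theta_\infty\lambda^{-3/2}.
\end{equation}
Next, if $B=P^\perp BP$ is Hilbert--Schmidt with $\norm B\le1/2$, then
\begin{equation}\label{eq:QB}
Q_B=B+B^*+2(BB^*-B^*B)
\end{equation}
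satisfies $-P\le Q_B\le1-P$. Indeed, on a pair of singular vectors with singular value $s$, the operator $P+Q_B$ has trace $1$ and determinant $s^2(1-4s^2)$. Moreover
\begin{equation}\label{eq:QB2}
T(Q_B)=2\norm{|h|^{1/2}B}_\HS^2+2\norm{B|h|^{1/2}}_\HS^2,\qquad \norm{\rho_{BB^*}}_\cC\le C\norm B_\HS^{3/2}\norm{\nabla B}_\HS^{1/2},
\end{equation}
and similarly for $B^*B$.

\begin{proposition}[Complete screening]\label{pr:screen}
Let $0\le\nu\in L^1\cap L^{6/5}$ with $\int\nu=N\in\mathbb N$. Then $G[\nu_\lambda]\le gN+o(1/\lambda)$ as $\lambda\to\infty$. For an insulator, the error is uniform in the position of $\eF$ in the gap.
\end{proposition}

\begin{proof}
Let $H(k)=\frac12(-i\nabla+k)^2+\Vp$ be the Bloch fibers, acting on periodic functions. Since $\sigma(H)$ has no isolated point, there are a band function $E_j$ and a point $k_0$ with $E_j(k_0)=\Sigma$, such that $k_0$ is a limit of points where $E_j<\Sigma$.

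For $k$ near $k_0$, let $\Pi_k$ be the projector on the eigenvalues of $H(k)$ near $\Sigma$. It is analytic in $k$ and has finite rank, and normalized functions in its range are bounded in $H^2(\Omega)\subset L^\infty$. Put
\[
A(k)=(H(k)-\Sigma)\Pi_k=(k-k_0)\cdot v+O(|k-k_0|^2),\qquad p_k=\one(A(k)<0),\qquad p_k'=\Pi_k-p_k .
\]
Here $v=(v_1,v_2,v_3)$ consists of Hermitian operators on $\Ran\Pi_{k_0}$. If $g>0$, then $A(k)\le0$, and therefore $v=0$.

\step{Case 1: $v=0$.} We screen with holes. Fix $\alpha>0$. Choose a normalized $f$ with $\hat f\in C_c^\infty$ and $\norm{\nu-N|f|^2}_\cC^2\le\alpha$. Choose $\xi_1,\dots,\xi_N$ such that the functions $\hat f(\cdot-\xi_i)$ have disjoint supports. By continuity there are $k_\lambda\to k_0$ with $E_j(k_\lambda)=\Sigma-\alpha/\lambda$. Let $u_\lambda$ be a corresponding eigenfunction with mean square one, and let
\[
\phi_i^0(x)=\lambda^{-3/2}f(x/\lambda)e^{i(k_\lambda+\xi_i/\lambda)\cdot x}u_\lambda(x).
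\]
For large $\lambda$ these functions are normalized. Their Bloch transforms are multiples of $u_\lambda$, with disjoint supports in $\{|k-k_\lambda|\le C/\lambda\}$. Since $\nabla A(k_0)=0$, on this ball we have $\norm{(A(k)+\alpha/\lambda)u_\lambda}=o(1/\lambda)$. As $A(k)\geq0$ on $\ker p_k$, it follows that $\norm{(1-p_k)u_\lambda}=o(1)$.

Let $\phi_i$ be obtained from $\phi_i^0$ by applying $p_k$ in each fiber. These are orthogonal vectors of $\Ran P$ of norm at most one. So $Q=-\sum_i|\phi_i\rangle\langle\phi_i|$ is admissible, and $T(Q)\le N(g+(\alpha+o(1))/\lambda)$.

The difference $\phi_i-\phi_i^0$ is $o(1)$ in $L^2$ and $O(\lambda^{-3/2})$ in $L^\infty$, hence $o(\lambda^{-1/4})$ in $L^{12/5}$. Together with \eqref{eq:osc}, this gives $\norm{\rho_Q+N(|f|^2)_\lambda}_\cC=o(\lambda^{-1/2})$. Thus $G[\nu_\lambda]\le gN+((N+1)\alpha+o(1))/\lambda$, and $\alpha$ is arbitrary. The state $Q$ does not depend on the position of $\eF$ in a gap.

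\step{Case 2: $v\ne0$.} Now $g=0$, and we screen with electron--hole pairs. Since $\sqrt G$ is Lipschitz, it suffices to treat real $\nu$ with $\hat\nu\in C_c^\infty(\{q:q\cdot v\ne0\})$. Fix a small $r_0$. For $r\ll r_0$, put
\[
\theta(k)=\frac{\one(r\le|k-k_0|\le r_0)}{|k-k_0|},\quad t(k,q)=\norm{p'_{k+q}p_k}_\HS^2,\quad X(q)=\int\theta(k)\big(t(k,q)+t(k,-q)\big)dk .
\]
Constants below do not depend on $r$. We claim that, for $|q|\le r$ with $e=q/|q|$ a direction of $\supp\hat\nu$,
\begin{equation}\label{eq:log}
X(q)\ge M|q|^2,\qquad M=c\log(1/r)-C .
\end{equation}

Let $\phi$ be a unit eigenvector of $e\cdot v$ whose eigenvalue $a$ satisfies $|a|\ge c$. Let $y\perp e$ and $k=k_0+y+\tau e$, with $\Lambda|y|\le|\tau|\le(\Lambda+1)|y|$. If $\Lambda$ is a large constant and $|y|\le y_0$ with $y_0$ small, then $\norm{(A(k)-\tau a)\phi}\le|\tau a|/10$. Hence $\norm{p_k\phi}\le1/10$ for one sign of $\tau$, and $\norm{(1-p_k)\phi}\le1/10$ for the other. So $p_k$ changes by at least $4/5$ in norm between the two ends of the segment.

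For $|y|\ge2r$, cross this segment in $O(|y|/|q|)$ steps equal to $q$. Apply the Cauchy--Schwarz inequality and integrate over the starting point. This gives $\int\norm{p_{k+q}-p_k}^2d\tau\ge c|q|^2/|y|$. On the segment $\theta\ge c/|y|$, and by the smoothness of $\Pi_k$,
\[
\norm{p_{k+q}-p_k}\le t(k,q)^{1/2}+t(k+q,-q)^{1/2}+C|q| .
\]
Integrating over $2r\le|y|\le y_0$ and using $\int\theta\le C$ proves \eqref{eq:log}.

For large $\lambda$, define $B=P^\perp BP$ by its kernel
\[
B(x,y)=-\frac{|\Omega|}{(2\pi)^{3/2}}\iint\frac{\theta(k)\widehat{\nu_\lambda}(q)}{X(q)}\,e^{i(k+q)\cdot x}\,(p'_{k+q}p_k)(x,y)\,e^{-ik\cdot y}\,dk\,dq .
\]
By \eqref{eq:log}, $Y:=\int|\widehat{\nu_\lambda}|^2/X\le C/(M\lambda)$. By Plancherel's theorem, $\norm B_\HS^2\le CY/r\to0$. We have $|h|\le C|k-k_0|$ on the states involved, and $\theta(k)|k-k_0|\le1$. Hence $T(Q_B)\le CY$. By \eqref{eq:QB2}, the densities of $BB^*$ and $B^*B$ are $O(1/\lambda)$ in $\cC$ for fixed $r$.

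The periodic function $(p'_{k+q}p_k)(x,x)$ has mean $t(k,q)/|\Omega|$. These means contribute exactly $-\nu_\lambda$ to $2\operatorname{Re}B(x,x)$. The remainder has frequencies bounded away from zero, and $(p'_{k+q}p_k)(x,x)$ has $L^2(\Omega)$ norm at most $Ct(k,q)^{1/2}$. The squared Coulomb norm of the remainder is therefore at most
\[
C\int\frac{|\widehat{\nu_\lambda}(q)|^2}{X(q)^2}\Big(\int\theta(k)\,t(k,q)^{1/2}dk\Big)^2dq\le CY .
\]
Thus $\limsup\lambda G[\nu_\lambda]\le C/M$, and we let $r\to0$.
\end{proof}

\subsection{Partial screening in an insulator}

Call $\nu\in L^1\cap L^3$ \emph{$\delta$-weak} if $\nu\ge0$ and $\norm{\varphi_\nu}_\infty\le\delta$. There is no restriction on its total charge or on its Coulomb norm. The next statement is proved in the Appendix.

\begin{proposition}[The screened kernel]\label{pr:kernel}
Consider an insulator and let $\alpha>0$. There are $\delta,\ell,c,C>0$ with the following property. For all $\delta$-weak $\nu,\nu'$ there is a symmetric kernel $K$ such that
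\[
V[\nu](x)-V[\nu'](x)=\int K(x,y)(\nu-\nu')(y)\,dy .
\]
It satisfies $\iint K(x,y)f(x)f(y)\ge c\norm f_\cC^2$ for real $f\in L^{6/5}$, and
\[
\Big|K(x,y)-\frac1{|x-y|}\Big|\le C\ \text{ for all }x\ne y,\qquad |K(x,y)-w_{\eM}(x-y)|\le\frac\alpha{|x-y|}\ \text{ for }|x-y|\ge\ell .
\]
\end{proposition}

\subsection{Construction of insulators}

\begin{lemma}[Dilute crystals]\label{lem:dilute}
Let $v\in C_c^\infty(\R^3,\R)$ be such that $-\Delta/2+v$ has negative eigenvalues $e_1\le\dots\le e_Z$, with $Z\geq1$. Let $\rho_v$ be the density of its negative spectral projector. Assume that $4\pi\rho_v+\Delta v>0$ on $\supp v$, and fix $\eF\in(e_Z,0)$. Then, for large $L$, the function $\Vp=\sum_{j\in\mathbb Z^3}v(\cdot-Lj)$ is the potential of an insulator with $Z$ electrons per cell. The distance from $\eF$ to $\sigma(H)$ is bounded below uniformly in $L$.
\end{lemma}

\begin{proof}
Apply the IMS formula in each Bloch fiber. Uniformly in $k$, the first $Z$ eigenvalues tend to $e_1,\dots,e_Z$, and the next one is at least $-o(1)$. The projector on the first $Z$ eigenfunctions therefore converges to that of the single well. By elliptic regularity, $\rho_P\to\rho_v$ uniformly on $\supp v$. Hence $\mu_{\rm per}:=\rho_P+\Delta\Vp/(4\pi)$ is non-negative, and \eqref{eq:rHF} holds.
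\end{proof}

\section{Existence of polarons: Proof of Theorem \ref{th:exist}}\label{sec:exist}

We recall geometric localization \cite[Section 3]{Lewin}. A \emph{state} is a mixture $\Gamma=\bigoplus_kp_k\Gamma_k$ of fermionic $k$-particle density matrices, with $k$ bounded and finite kinetic energy. Put $\mathbb H=\bigoplus_kH(k)$. By concavity of $F$,
\begin{equation}\label{eq:concave}
\cE[\Gamma]:=\Tr\mathbb H\Gamma+F[\rho_\Gamma]\ge\overline E(\Gamma):=\sum_kp_kE(k).
\end{equation}
For $0\le\chi\le1$, the one- and two-body density matrices of the localized state $\Gamma_\chi$ are those of $\Gamma$ conjugated by $\chi$ and by $\chi\otimes\chi$. Suppose that $\sum_j\chi_j^2=1$, and assign a particle at $x$ to group $j$ with probability $\chi_j(x)^2$. The size $k_j$ of group $j$ then has the law of the particle number in $\Gamma_{\chi_j}$.

\step{Step 1. The one-particle inequality.} Let $u_m>0$ be the periodic ground state of $H(1)$, with mean square one. Then
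\begin{equation}\label{eq:gsr}
\jp{u_mf,(H(1)-\Ep)u_mf}=\frac1{2m}\int u_m^2|\nabla f|^2 .
\end{equation}
As in \cite{LR2}, take $f=\lambda^{-3/2}\chi(\cdot/\lambda)$ with $\chi\in C_c^\infty$ real and normalized, and let $\nu=\chi^2$. By \eqref{eq:osc}, the normalized state has energy $\Ep+F[\nu_\lambda]+o(1/\lambda)$. Now $\lim\lambda F[\nu_\lambda]<0$, by Proposition~\ref{pr:screen} in the gapless case and by \eqref{eq:macro} otherwise. Hence $E(1)<\Ep$. Under the hypotheses of the theorem it follows that $E(N)<N\Ep$.

\step{Step 2. Every minimizing sequence has translates with a non-zero weak limit.} Let $(\Psi_n)$ be minimizing, with densities $\rho_n$. It is bounded in $H^1$, because $F[\rho]\ge-\frac12\norm\rho_\cC^2$. Suppose that the claim fails. By Rellich's theorem, the probability that all $N$ particles lie in a given ball of fixed radius then tends to zero, uniformly in the center.

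Fix $\alpha>0$. We apply concentration-compactness \cite{Lions} to $\sqrt{\rho_n}$, which is bounded in $H^1$. Along a subsequence, it gives mutually diverging points $x_n^1,\dots,x_n^J\in\cL$ and functions $\rho^j$ such that $\rho_n(\cdot+x_n^j)\to\rho^j$ in $L^{6/5}_{\rm loc}$ and
\[
\limsup_n\Big\|\rho_n-\sum_j\rho^j(\cdot-x_n^j)\Big\|_{6/5}\le\alpha .
\]
Let $\chi_j$ be smooth cut-offs at a large fixed radius around $x_n^j$, and $\chi_0^2=1-\sum_{j\geq1}\chi_j^2$. Lemma~\ref{lem:basic} gives $F[\rho_n]\ge\sum_{j\ge1}F[\chi_j^2\rho_n]-C\alpha-o(1)$. We use the IMS formula, drop the repulsion between groups and within group $0$, and apply \eqref{eq:concave}. This yields
\[
\cE[\Psi_n]\ge\mathbb E\Big[k_0\Ep+\sum_{j\ge1}E(k_j)\Big]-C\alpha-o(1).
\]
With probability tending to one, no $k_j$ with $j\ge1$ equals $N$. By Step 1 and $(B_N)$, the bracket then exceeds $E(N)$ by a constant independent of $\alpha$. This is impossible for small $\alpha$.

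\step{Step 3. Conclusion.} We may assume that $\Psi_n\wto\Psi\ne0$. Let $Q_n$ be optimal for $\rho_n$, and put $\sigma_n=\rho_{Q_n}$ and $c_n=T(Q_n)+\frac12\norm{\sigma_n}_\cC^2$. The quadratic form
\[
q_n(\Phi)=\jp{\Phi,H(N)\Phi}+\int\varphi_{\sigma_n}\rho_\Phi+(c_n-E(N))\norm\Phi^2
\]
is non-negative on antisymmetric functions, and $q_n(\Psi_n)\to0$. The potentials $\varphi_{\sigma_n}$ are bounded in $L^6$. Local compactness therefore gives $q_n(\Psi_n)=q_n(\Psi)+q_n(\Psi_n-\Psi)+o(1)$, so both terms on the right tend to zero.

It follows that $\Psi/\norm\Psi$ is a minimizer, and that $(Q_n)$ is a minimizing sequence for the crystal problem of its density. By Lemma~\ref{lem:basic}, $\sigma_n$ converges strongly in $\cC$. The limit is not zero, since otherwise $E(N)\ge N\Ep$.

Suppose that $\norm\Psi<1$. Then $\Phi_n=(\Psi_n-\Psi)/\norm{\Psi_n-\Psi}$ satisfies $q_n(\Phi_n)\to0$, so it is also a minimizing sequence. By Step 2, its translates by some $y_n\in\cL$ have a non-zero weak limit. Since $\Phi_n\wto0$, we have $|y_n|\to\infty$. Repeating the argument for the translated forms shows that $\sigma_n(\cdot+y_n)$ has a non-zero limit. This contradicts the strong convergence of $\sigma_n$.

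Hence $\Psi_n\to\Psi$ in $L^2$. Since $q_n(\Psi_n-\Psi)\to0$, the convergence holds in $H^1$. \qed

\section{Binding of $N$-polarons: Proof of Theorem \ref{th:bind}}\label{sec:bind}

By \cite[Theorem 28]{Lewin}, applied with attraction and repulsion of equal strength, $E^{\rm P}_\infty$ satisfies the strict binding inequalities for every particle number. So there is $d_N>0$ such that
\begin{equation}\label{eq:vdW}
E^{\rm P}_\infty(k)+d_N\le\sum_jE^{\rm P}_\infty(k_j)
\end{equation}
for all $k\le N$ and all partitions of $k$ into at least two parts.

\step{Step 1. Light polarons.} As $m\to0$ we have $u_m\to1$ uniformly, by perturbation theory. Following \cite{LR1}, we associate with a $k$-particle state $\Psi$ the normalized function $\Phi$ such that $\Psi(X)$ is proportional to $\Phi(mX)\prod_iu_m(x_i)$. By \eqref{eq:gsr} and $G\ge0$, the condition $\cE[\Psi]\le k\Ep$ bounds $\Phi$ in $H^1$. For $\Phi$ bounded in $H^1$, scaling gives
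\begin{equation}\label{eq:light}
\cE[\Psi]=k\Ep+m\big(\cE^{\rm P}_\infty[\Phi]+o(1)\big)+G[\rho_\Psi],\qquad\norm{\rho_\Psi-(\rho_\Phi)_{1/m}}_\cC^2=o(m).
\end{equation}
We bound $G$ from below by zero, and from above by Proposition~\ref{pr:screen} with $\Phi$ fixed and almost optimal. For $g=O(m)$ this gives
\[
-o(m)\le E(k)-k\Ep-mE^{\rm P}_\infty(k)\le gk+o(m).
\]
By \eqref{eq:vdW}, statement (1) holds with $\kappa_N=d_N/(2N)$.

\step{Step 2. Screening in a dense Fermi gas.} We now fix $m$. Consider the free Fermi sea, $h=(-\Delta-k_{\rm F}^2)/2$. Let $\nu$ be real, with $\hat\nu\in C_c^\infty(\R^3\setminus\{0\})$. Let $\beta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1/4,\infty)$. Put
\[
b(k,q)=\beta\Big(\frac{k_{\rm F}^2-|k|^2}{k_{\rm F}|q|}\Big)\beta\Big(\frac{|k+q|^2-k_{\rm F}^2}{k_{\rm F}|q|}\Big),\qquad X(q)=2\int b(k,q)\,dk .
\]
For large $k_{\rm F}$ we have $X(q)\ge ck_{\rm F}^2|q|$ on $\supp\hat\nu$. Define $B=P^\perp BP$ by the momentum kernel $\widehat B(k+q,k)=-(2\pi)^{3/2}\hat\nu(q)b(k,q)/X(q)$. This kernel is smooth and compactly supported, so $(1-\Delta)B(1-\Delta)$ is trace-class.

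We have $2\operatorname{Re}B(x,x)=-\nu(x)$ and $\norm B_\HS=O(1/k_{\rm F})$. On the states involved, $|h|$ and $|\nabla|$ are $O(k_{\rm F})$. By \eqref{eq:QB2},
\begin{equation}\label{eq:jellium}
T(Q_B)+\tfrac12\norm{\nu+\rho_{Q_B}}_\cC^2\to0\qquad\text{as }k_{\rm F}\to\infty .
\end{equation}

\step{Step 3. An insulator that contains a large piece of this gas.} Fix $k_{\rm F}$ and let $d\to\infty$. Let $W$ be the convolution of
\[
\tfrac12k_{\rm F}^2\min\big\{1,(2-|x|/d^3)_+\big\}
\]
with a smooth radial probability density supported in $B(0,d)$. Then $|\nabla W|\le Cd^{-3}$ and $|\Delta W|\le Cd^{-4}$. We claim that $\rho_{-W}\ge cd^{-3}$ on $\supp W$.

Given $x\in\supp W$, define $s\le d$ by $s^{-2}=W(x)+d^{-2}$, and let $U(y)=s^2W(x+sy)$. Then $0\le U(y)\le1+C|y|$. Moreover $U\ge1/2$ on some ball of radius $10$ centered within a bounded distance of the origin. Indeed, if $d^2W(x)$ is large, the gradient bound allows us to center the ball at $y=0$. Otherwise $s$ is comparable to $d$, and we move a sufficiently large multiple of $d$ from $x$ towards the center of the well.

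Let $\varrho$ be the spectral measure of $-\Delta/2-U$ at the point $0$. Then $\int e^{-t\lambda}d\varrho(\lambda)=\pi_t$ is the diagonal value of the heat kernel. By the Feynman--Kac formula, $\pi_t\le C(t)$. Also $\pi_t\ge ce^{ct}$, since a well of depth $1/2$ and radius $10$ has a bound state. Both bounds are uniform in $x$ and $d$. For a fixed large $t$,
\[
1\le\pi_t-\pi_1\le\int_{\lambda<0}e^{-t\lambda}d\varrho(\lambda)\le\varrho((-\infty,0))^{1/2}\pi_{2t}^{1/2}.
\]
Hence $\rho_{-W}(x)=s^{-3}\varrho((-\infty,0))\ge cd^{-3}$, as claimed.

For large $d$, Lemma~\ref{lem:dilute} therefore applies to $v=-W$. We choose $\eF>-1/d$ and $L\geq 10d^3$ large. This gives insulators in which $\eF\to0$, $-k_{\rm F}^2/2\le\Vp\le0$, and $\Vp=-k_{\rm F}^2/2$ on balls that exhaust $\R^3$.

\step{Step 4. Conclusion.} By strong resolvent convergence, the Fermi seas $P_d$ of these insulators converge strongly to the free one. The potentials are uniformly bounded, so the convergence is also strong on $H^2$. For $B$ as in Step 2, put $B_d=P_d^\perp BP_d$. Then $(1-\Delta)(B_d-B)(1-\Delta)\to0$ in trace norm. The trial energy of $Q_{B_d}$ thus converges to the left side of \eqref{eq:jellium}. The charges $\nu$ of Step 2 are dense in $\cC$. Hence, for any finitely many given charges, $G$ can be made arbitrarily small by taking $k_{\rm F}$ and then $d$ large.

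We apply this to the densities of compactly supported almost-minimizers of $E^{\rm P}_\infty(k)$, $k\le N$, rescaled to the mass $m$. We obtain
\[
0\le E(k)+kk_{\rm F}^2/2-mE^{\rm P}_\infty(k)\le md_N/2,\qquad k\le N .
\]
The lower bound uses only $\Vp\ge-k_{\rm F}^2/2$ and $G\ge0$. Statement (2) now follows from \eqref{eq:vdW}. \qed

\section{Absence of binding: Proof of Theorem \ref{th:nobind}}\label{sec:nobind}

Fix $b\in(0,1/\be)$, to be chosen close to $1/\be$. By Proposition~\ref{pr:kernel} there are $\delta,\ell,C$ such that the kernels associated with $\delta$-weak charges satisfy
\begin{equation}\label{eq:K}
\frac b{|x-y|}-C\one(|x-y|\le\ell)\le K(x,y)\le\frac C{|x-y|}.
\end{equation}
For large $N$ the density of the polarons need not be weak. We therefore begin by replacing $G$ with a smaller functional that only involves weak charges.

\step{Step 1. Removal of the strong field.} For $\kappa>0$ and $0\le\rho\in L^1\cap L^3$, put
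\[
\widetilde G[\rho]=\inf_{0\le\sigma\le\rho}\Big(G[\sigma]+\kappa\int(\rho-\sigma)\Big)\le G[\rho].
\]

\begin{lemma}\label{lem:obstacle}
If $\kappa$ is small enough, independently of $\rho$, the infimum is attained at a $\delta$-weak $\sigma$. If $\norm{\varphi_\rho}_\infty$ is small enough, it is attained at $\sigma=\rho$.
\end{lemma}

\begin{proof}
Minimize first over the weakly compact convex set of $\delta$-weak $\sigma\le\rho$. Decreasing $\sigma$ is allowed, so a minimizer satisfies $K\sigma=V[\sigma]\le\kappa$ almost everywhere on $\{\sigma>0\}$. Let $\zeta=e^{-|x-x_0|/\Lambda}$. Then
\[
\kappa\int\zeta^2\sigma\ge\iint K\,(\zeta\sigma)(x)(\zeta\sigma)(y)+\frac12\iint K\,(\zeta(x)-\zeta(y))^2\sigma(x)\sigma(y).
\]
The first term is at least $c\norm{\zeta\sigma}_\cC^2$. In the second, $K$ can be negative only for $|x-y|\le\ell$, so this term is at least $-C\Lambda^{-2}\norm{\zeta\sigma}_\cC^2$. Fix $\Lambda$ large. Since $\int\zeta^2\sigma\le C\norm{\nabla\zeta}_2\norm{\zeta\sigma}_\cC$, we obtain $\int\zeta^2\sigma\le C\kappa$, uniformly in $x_0$.

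Now \eqref{eq:K} gives $\varphi_\sigma\le C\kappa$ on $\supp\sigma$, and hence everywhere by the maximum principle. For $C\kappa<\delta$ the constraint on $\varphi_\sigma$ is inactive. By convexity, $\sigma$ minimizes without it.

If $\varphi_\rho$ is small, then $V[\rho]\le\kappa$ by \eqref{eq:K}. Convexity then gives $G[\sigma]\ge G[\rho]-\kappa\int(\rho-\sigma)$ for all $0\le\sigma\le\rho$.
\end{proof}

Fix such a $\kappa$. Let $\Gamma$ be a state with density $\rho$, pair density $\rho^{(2)}$ and mean particle number $n=\int\rho$. Let $\sigma$ be as in the lemma, and put
\[
\cX(\Gamma)=\Tr\mathbb H\Gamma-\tfrac12\norm\rho_\cC^2+\widetilde G[\rho]-\overline E(\Gamma).
\]
For small $m$ we have $1/2\le u_m\le2$. As in \cite{GM}, we combine the Lieb--Thirring and Lieb--Oxford inequalities \cite{LS}. The latter also holds for a fluctuating particle number \cite{LLS}. With \eqref{eq:gsr}, they give
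\[
\Tr\mathbb H\Gamma-\tfrac12\norm\rho_\cC^2-n\Ep\ge\frac cm\int\rho^{5/3}-C\int\rho^{4/3}\ge\frac c{2m}\int\rho^{5/3}-C'mn ,
\]
with universal constants. Subadditivity gives $\overline E(\Gamma)\le n\Ep$. Hence $\cX(\Gamma)\ge-C'mn$ for all states. If $\cX(\Gamma)\le0$, then
\begin{equation}\label{eq:apriori}
\int\rho^{5/3}\le Cm^2n,\qquad\int(\rho-\sigma)\le\frac{Cmn}\kappa,\qquad\norm\rho_\cC^2\le Cmn^{5/3},\qquad\norm{\varphi_\rho}_\infty\le Cmn^{2/3}.
\end{equation}
The last two bounds follow by interpolation between $L^1$ and $L^{5/3}$, and $C$ is universal.

\step{Step 2. Cutting a state.} Let $\chi^2+\eta^2=1$. The charges $\chi^2\sigma$ and $\eta^2\sigma$ are trial charges for $\widetilde G[\chi^2\rho]$ and $\widetilde G[\eta^2\rho]$. Moreover,
\[
G[\sigma]-G[\chi^2\sigma]-G[\eta^2\sigma]=\int_0^1\!\!\int\big(V[\chi^2\sigma+t\eta^2\sigma]-V[t\eta^2\sigma]\big)\eta^2\sigma\,dx\,dt ,
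\]
and all the charges appearing here are $\delta$-weak. Subadditivity gives $\overline E(\Gamma)\le\overline E(\Gamma_\chi)+\overline E(\Gamma_\eta)$. By \eqref{eq:K} and the IMS formula,
\begin{equation}\label{eq:cut}
\cX(\Gamma)\ge\cX(\Gamma_\chi)+\cX(\Gamma_\eta)+\cI(\chi),
\end{equation}
where
\begin{multline*}
\cI(\chi)=\iint\chi(x)^2\eta(y)^2\,\frac{\rho^{(2)}(x,y)-\rho(x)\rho(y)+b\,\sigma(x)\sigma(y)}{|x-y|}\\
-C\iint_{|x-y|\le\ell}\chi(x)^2\eta(y)^2\rho(x)\rho(y)-\frac1{2m}\int\rho\big(|\nabla\chi|^2+|\nabla\eta|^2\big).
\end{multline*}

\step{Step 3. Averaging over planes.} Assume that $\cX(\Gamma)\le0$ and $n\ge N_*$. Let $\vartheta$ be smooth and non-decreasing, equal to $0$ on $(-\infty,-1]$ and to $\pi/2$ on $[1,\infty)$. For $e\in S^2$ and $t\in\R$, let $\chi_{e,t}=\cos\vartheta((x\cdot e-t)/s)$, and define $\eta_{e,t}$ with the sine.

Regard $\sin^2\vartheta(\cdot/s)$ as the distribution function of a random variable in $[-s,s]$, and let $\xi$ be the difference of two independent copies. With the normalized measure on $S^2$,
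\[
a(x-y):=\int de\int dt\,\chi_{e,t}(x)^2\eta_{e,t}(y)^2=\frac12\int de\;\mathbb E\,|(x-y)\cdot e+\xi| .
\]
Hence $|z|/4\le a(z)\le|z|/4+s$. We also have $\iint\rho^{(2)}\ge n^2-n$ and $\sigma\le\rho$. It follows that
\[
\iint\cI(\chi_{e,t})\,de\,dt\ge\frac14\Big(b\Big(\int\sigma\Big)^2-n\Big)-s\big(\norm\rho_\cC^2-b\norm\sigma_\cC^2\big)-\frac{Cn}{ms}-C_\ell(1+s)\norm\rho_{5/3}^2 .
\]
By \eqref{eq:apriori} and interpolation, $\norm\rho_\cC^2-b\norm\sigma_\cC^2\le C(1-b+o(1))mn^{5/3}$. Here and in the next display, $o(1)\to0$ as $m\to0$, uniformly in $\Gamma$. Choosing $s=m^{-1}n^{-1/3}(1-b)^{-1/2}$, we obtain
\[
4\iint\cI(\chi_{e,t})\,de\,dt\ge n^2\Big(b-\frac1n-\frac{C_1\sqrt{1-b}}{n^{2/3}}-o(1)\Big),
\]
with $C_1$ universal.

Apart from the $o(1)$ term, the bracket increases with $n$. Fix $C_0$ such that $C_0>C_1(1+C_0)^{1/3}$. Since $N_*\le(1+C_0)\be^{3/2}$, the bracket is then positive at $n=N_*$ and $b=1/\be$. We fix $b$ close to $1/\be$, and then $m_0$ small. For $m\le m_0$, there is $c>0$ such that
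\begin{equation}\label{eq:gain}
\iint\cI(\chi_{e,t})\,de\,dt\ge c\qquad\text{whenever }\cX(\Gamma)\le0\text{ and }n\ge N_* .
\end{equation}

\step{Step 4. Proof of (1).} We first show that $\cX\ge0$ for all states. If $\cX(\Gamma)\le0$ and $n\le N_*$, then \eqref{eq:apriori} and Lemma~\ref{lem:obstacle} give $\widetilde G[\rho]=G[\rho]$, for $m_0$ small. So $\cX(\Gamma)\ge0$ by \eqref{eq:concave}.

Consider now the states with at most $N$ particles that are supported in $B(0,R)$. Let $\lambda<\infty$ be the supremum of $-\cX(\Gamma)/n$ over this class, and suppose that $\lambda>0$. A state that almost attains $\lambda$ has $\cX(\Gamma)<0$, and hence $n>N_*$. Only $|t|\le R+s$ contributes to \eqref{eq:gain}, and $s\le C/m$. So some cut has $\cI\ge c'>0$, where $c'$ does not depend on the state. The two localized states remain in the class, and \eqref{eq:cut} gives $\cX(\Gamma)\ge-\lambda n+c'$. As $n\le N$, this contradicts the definition of $\lambda$.

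Thus $\cX\ge0$ for compactly supported states. For a general state, localize with smooth cut-offs $\chi_R\to1$. The trial charge $\chi_R^2\sigma$ gives $\cX(\Gamma)\ge\limsup\cX(\Gamma_{\chi_R})\ge0$.

If $\Psi$ minimizes $E(N)$, then $\cX(\Psi)\le0$, because $\widetilde G\le G$. By \eqref{eq:cut},
\begin{equation}\label{eq:nocut}
\cI(\chi)\le0\qquad\text{for every smooth cut }(\chi,\eta).
\end{equation}
For $N\ge N_*$ this contradicts \eqref{eq:gain}.

\step{Step 5. Proof of (2).} By (1), it suffices to treat a fixed $N<N_*$. Suppose that minimizers exist along a sequence $m_n\to0$. We shall show that $E^{\rm P}_{\eM}(N)$ is attained.

Rescale the minimizers to functions $\Phi_n$ as in \eqref{eq:light}. Since $\varphi_{\rho_\Psi}=O(m)$ when $\Phi$ is bounded in $H^1$, Proposition~\ref{pr:kernel} applies with any $\alpha$. It turns \eqref{eq:light} into $\cE[\Psi]=N\Ep+m(\cE^{\rm P}_{\eM}[\Phi]+o(1))$. Hence $(\Phi_n)$ is a minimizing sequence for $E^{\rm P}_{\eM}(N)$, and this number is negative. Along a subsequence and after translations, the densities $\rho_n$ of $\Phi_n$ therefore converge in $L^1_{\rm loc}$ to a function of mass $k>0$. If $k=N$, then $\Phi_n$ converges in $L^2$ to a minimizer. So we assume that $k<N$ and derive a contradiction.

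\smallskip
\emph{The particle number in the bound cluster does not fluctuate.} Let $0\le\zeta\le1$ be smooth, equal to $1$ on $B(0,1/2)$ and supported in $B(0,1)$. Put $\mathcal N_r=\sum_i\zeta(x_i/r)$. The two functions
\[
\Big(1\pm\frac{\mathcal N_r-\jp{\mathcal N_r}}{2N}\Big)^{1/2}\Phi_n
\]
are normalized. Their densities are $\rho_n\pm\rho_n'$, where $\int\zeta(\cdot/r)\rho_n'=\Var(\mathcal N_r)/(2N)$. Hence $\norm{\rho_n'}_\cC^2\ge c\Var(\mathcal N_r)^2/r$. By the IMS formula and $\eM>1$, the mean of their Pekar energies is at most $\cE^{\rm P}_{\eM}[\Phi_n]+Cr^{-2}-c\norm{\rho_n'}_\cC^2$. This mean is at least $E^{\rm P}_{\eM}(N)$, so
\begin{equation}\label{eq:var}
\limsup_n\Var(\mathcal N_r)^2\le C/r .
\end{equation}

\emph{Cutting along spheres.} Fix $s\ge1$, $0<\beta<N-k$ and a large $r\geq s$. Define $R_n$ by $\int_{r\le|x|\le R_n+s}\rho_n=\beta$. Then $R_n\to\infty$. We write $o_r$ for any term whose absolute value has $\lim_{r\to\infty}\limsup_n$ equal to zero.

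In the rescaled variables, apply \eqref{eq:nocut} with $\chi_t=\cos\vartheta((|x|-t)/s)$ and integrate over $2r\le t\le R_n$. Put $a(x,y)=\int_{2r}^{R_n}\chi_t(x)^2\eta_t(y)^2dt\le|x-y|+2s$. Here $\sigma=\rho$. The factors $u_m$ and the term of range $\ell$ contribute $o(1)$. We find
\begin{equation}\label{eq:sphere}
\iint\frac{a(x,y)}{|x-y|}\Big(\rho_n^{(2)}(x,y)-(1-b)\rho_n(x)\rho_n(y)\Big)\le\frac{C\beta}s+o(1).
\end{equation}
The function $a$ vanishes unless $|x|\le R_n+s$ and $|y|\ge r$. Define
\[
f_n(y)=\frac{a(0,y)}{|y|}\in[0,1],\qquad X_n=\int f_n\rho_n,\qquad M_n=\int_{r\le|y|\le2R_n}\rho_n .
\]
Since $f_n\ge1/4$ for $8r\le|y|\le2R_n$, we have $\beta\le M_n\le4X_n+o_r$.

For $|x|\le r$ we have $a(x,y)=a(0,y)\le|x-y|$. Also $a(x,y)/|x-y|-f_n(y)\to0$ as $|y|\to\infty$, uniformly in $n$. The mass of $\rho_n$ in $\{r/2\le|y|\le\Lambda\}$ is $o_r$, uniformly in the fixed radius $\Lambda$. So the region $|x|\le r$ contributes to the left side of \eqref{eq:sphere} the amount
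\[
\Big\langle\mathcal N_r\sum_jf_n(x_j)\Big\rangle-(1-b)\jp{\mathcal N_r}X_n+o_r=bkX_n+o_r ,
\]
where we used \eqref{eq:var}.

The region $r\le|x|\le R_n+s$ has mass $\beta$, and there we drop $\rho_n^{(2)}$. For $|y|\ge2R_n$ we have $a(x,y)/|x-y|\le3f_n(y)$. For $r\le|y|\le2R_n$ we use $a\le|x-y|+2s$ and the inequality $\norm{\varphi_\nu}_\infty\le C\norm\nu_1^{1/2}\norm\nu_3^{1/2}$. This region therefore contributes at least $-C\beta(X_n+M_n+sM_n^{1/2})$.

Using $\beta\le M_n$, we conclude for small $\beta$ that
\[
\Big(\frac{bk}4-C\Big(\beta+s\sqrt\beta+\frac1s\Big)\Big)M_n\le o_r .
\]
Choose $s$ large, then $\beta$ small, then $r$ large. This contradicts $M_n\ge\beta$.

\step{Step 6. An insulator with $N_*<2$.} Take $v\in C_c^\infty$ with exactly one negative eigenvalue. The corresponding eigenfunction is positive. Replacing $v$ by $\tau^2v(\tau\cdot)$ multiplies $\rho_v$ by $\tau^3$ and $\Delta v$ by $\tau^4$. So Lemma~\ref{lem:dilute} applies for small $\tau$.

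The fibers $P(q)$ of the Fermi sea have rank one. The gap and $\norm{\Vp}_\infty$ are controlled uniformly in $L$, so Cauchy's formula gives $\norm{P(q+k)-P(q)}_\HS\le C|k|$ uniformly in $L$. By \eqref{eq:epsbound} below, $\be\le1+CL^{-3}$. Hence $N_*<2$ for large $L$.

For $m\le m_0$, no $E(N)$ with $N\ge2$ is then attained. By Theorem~\ref{th:exist}, every $(B_N)$ fails. Subadditivity and induction give $E(N)=NE(1)$. \qed

\appendix
\section{Proof of Proposition \ref{pr:kernel}}

\step{Step 1. The response of the Fermi sea.} Fix a contour in the resolvent set of $H$ that surrounds the spectrum below $\eF$. The potential $\Vp$ is in the Kato class. On the contour, the resolvent kernel is therefore bounded by $Ce^{-c|x-y|}/|x-y|$, see \cite[Section B.7]{Simon}. Let $W$ be real with $\norm W_\infty\le\delta_1$, where $\delta_1$ is small. By a Neumann series, the same bound holds with a smaller $c$ for $R_W=(H+W-z)^{-1}$. It holds for $R_W-R_0$ with an extra factor $\norm W_\infty$.

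Let $P_W=\one(H+W<\eF)$. By Cauchy's formula, the derivative of $\rho_{P_W}$ in a direction $f$ is $\int J_W(\cdot,u')f(u')du'=:-\cA_Wf$, where
\[
J_W(u,u')=\frac1{2\pi i}\oint R_W(u,u')R_W(u',u)\,dz .
\]
This kernel is real and symmetric. With $j(x)=e^{-c|x|}/|x|^2$, it satisfies $|J_W|\le Cj(u-u')$ and $|J_W-J_0|\le C\delta_1j(u-u')$. Constants do not change $P_W$, so
\[
\int f\cA_Wf=\frac12\iint J_W(u,u')\,(f(u)-f(u'))^2 .
\]
By second-order perturbation theory, this quantity lies between $0$ and $C\norm{[P_W,f]}_\HS^2$, with $C$ depending only on the gap.

Let $\mathfrak X=L^2(\R^6,j(u-u')\,du\,du')$ and $(Df)(u,u')=f(u)-f(u')$. Then $\norm{Df}_{\mathfrak X}\le C\norm{\nabla f}_2$.

Assume for the moment that $V[\nu]$ and $V[\nu']$ are bounded by $\delta_1$. By \cite[Theorem 2]{CDL}, the minimizer for $\nu$ is $P_{V[\nu]}-P$, and likewise for $\nu'$. We subtract the two Poisson equations and average $\cA_W$ over the segment from $V[\nu']$ to $V[\nu]$. This gives $V[\nu]-V[\nu']=K(\nu-\nu')$, where
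\[
K=(L_0+D^*\beta D)^{-1},\qquad L_0=-\frac\Delta{4\pi}+\cA_0 ,
\]
and $\beta$ is a multiplication operator on $\mathfrak X$ with $\norm\beta\le C\delta_1$. The form $K^{-1}$ lies between $-\Delta/4\pi$ and $-C\Delta$. This proves the lower bound on the form $K$.

\step{Step 2. The periodic kernel $K_0=L_0^{-1}$.} The Bloch fibers $L_0(k)\ge(-i\nabla+k)^2/4\pi$ are analytic in $k$ and invertible off the dual lattice. The kernel of $L_0(0)$ consists of the constants. Near $k=0$ there is therefore a simple analytic eigenvalue
\[
\lambda(k)=\frac{k\cdot\varepsilon k}{4\pi}+O(|k|^3),\qquad\varepsilon\ge1 .
\]
Its eigenfunction $e_k=1+O(|k|)$, taken with mean square one, is analytic with values in $H^2(\Omega)\subset L^\infty$. Testing $L_0(k)$ on the constant function gives
\begin{equation}\label{eq:epsbound}
k\cdot\varepsilon k\le|k|^2+\frac C{|\Omega|}\sup_q\norm{P(q+k)-P(q)}_\HS^2+O(|k|^3).
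\end{equation}

Let $Y=4\pi(1-\Delta)^{-1}$ and $M=1/4\pi-\cA_0$. Then $K_0=Y+YMY+YMK_0MY$. The fibers of $Y$ map $L^1$ to $L^2$ and $L^2$ to $L^\infty$, and $(YM)(k)e_k=e_k-\lambda(k)Y(k)e_k$. With $\psi_k(x)=e^{ik\cdot x}e_k(x)$ and a smooth cut-off $\zeta$ at $k=0$, it follows that
\[
K_0(x,y)=\frac{e^{-|x-y|}}{|x-y|}+\frac1{(2\pi)^3}\int\zeta(k)\frac{\psi_k(x)\overline{\psi_k(y)}}{\lambda(k)}\,dk+K_{\rm reg}(x,y).
\]
The kernel $K_{\rm reg}$ is bounded. It decays faster than any power of $|x-y|$, because its fibers are smooth in $k$.

A compactly supported symbol whose derivatives of order $p$ are $O(|k|^{s-p})$, with $s>-3$, has Fourier transform $O(\jp x^{-3-s})$. Hence
\begin{equation}\label{eq:K0}
K_0(x,y)=\frac1{|x-y|}+O(1),\qquad K_0(x,y)=w_\varepsilon(x-y)+O(|x-y|^{-2})\quad\text{for }|x-y|\ge1 .
\end{equation}
The function $e^{-ik\cdot u}(\psi_k(u)-\psi_k(u'))$ vanishes at $k=0$, and its $k$-derivatives grow polynomially in $u-u'$. So each application of $D$ raises the order $s$ by one.

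For $i\in\cL$, let $\one_i$ restrict the variable $u$ to the cell $i+\Omega$. The operator $S=DK_0D^*$ is bounded on $\mathfrak X$. Since $j$ is integrable and decays exponentially, and the Yukawa kernel is in $L^2$, we obtain
\begin{equation}\label{eq:decay}
\norm{\one_iDK_0\delta_x}_{\mathfrak X}\le C\jp{i-x}^{-2},\qquad\norm{\one_iS\one_{i'}}\le C\jp{i-i'}^{-3}.
\end{equation}

\step{Step 3. A weighted estimate.} We adapt an argument of Stein \cite{Stein}. Fix $x,y\in\R^3$. Let $\omega$ act on the range of $\one_i$ as multiplication by $\omega_i=\jp{i-x}/\jp{i-y}$. With $r=|i-i'|$,
\[
\Big|\frac{\omega_i}{\omega_{i'}}-1\Big|\le\frac r{\jp{i'-x}}+\frac r{\jp{i-y}}+\frac{r^2}{\jp{i'-x}\jp{i-y}} .
\]
By \eqref{eq:decay}, the blocks of $\omega S\omega^{-1}-S$ are dominated by the kernels of the three operators
\[
|\nabla|^{-1}|\cdot-x|^{-1},\qquad|\cdot-y|^{-1}|\nabla|^{-1},\qquad|\cdot-y|^{-1}|\nabla|^{-2}|\cdot-x|^{-1}.
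\]
These are bounded on $L^2(\R^3)$ by Hardy's inequality. Thus $\norm{\omega S\omega^{-1}}\le C$, uniformly in $x$ and $y$. Again by \eqref{eq:decay},
\[
\norm{\omega DK_0\delta_x}_{\mathfrak X}^2+\norm{\omega^{-1}DK_0\delta_y}_{\mathfrak X}^2\le C\sum_i\jp{i-x}^{-2}\jp{i-y}^{-2}\le\frac C{\jp{x-y}} .
\]
Now $K-K_0=-K_0D^*\beta(1+S\beta)^{-1}DK_0$, and $\beta$ commutes with $\omega$. For small $\delta_1$, a Neumann series gives
\begin{equation}\label{eq:KK0}
|K(x,y)-K_0(x,y)|\le\frac{C\delta_1}{\jp{x-y}} .
\end{equation}
With \eqref{eq:K0}, this proves the pointwise bounds of the proposition, with $\varepsilon$ in place of $\eM$.

\step{Step 4. Weak charges have small potentials.} Let $\nu$ be $\delta$-weak. The map $t\mapsto V[t\nu]$ on $[0,1]$ is continuous in $\dot H^1$, by Lemma~\ref{lem:basic}. Its Laplacian is bounded in $L^2$, by \cite[Proposition 1 and Corollary 2]{CDL}. Since $\norm V_\infty^2\le C\norm{\nabla V}_2\norm{\Delta V}_2$, it is continuous in $L^\infty$.

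As long as $\norm{V[t\nu]}_\infty\le\delta_1$, the bounds \eqref{eq:K0} and \eqref{eq:KK0} with $\nu'=0$ give $|V[t\nu]|\le C\varphi_\nu\le C\delta$. If $C\delta<\delta_1$, this persists up to $t=1$. The assumption made in Step 1 is thus satisfied.

Finally, for $0\le\nu\in C_c^\infty$ our bounds give \eqref{eq:macro} with $w_\varepsilon$ in place of $w_{\eM}$. Hence $\varepsilon=\eM$. \qed

\begin{thebibliography}{99}
\bibitem{CDL} \'E. Canc\`es, A. Deleurence and M. Lewin, \emph{A new approach to the modeling of local defects in crystals: the reduced Hartree--Fock case}, Comm. Math. Phys. 281 (2008), 129--177.
\bibitem{CLT} \'E. Canc\`es, A. Levitt and J. Thomas, \emph{Decay of interatomic force constants in the reduced Hartree--Fock model}, arXiv:2506.09595.
\bibitem{CL} \'E. Canc\`es and M. Lewin, \emph{The dielectric permittivity of crystals in the reduced Hartree--Fock approximation}, Arch. Ration. Mech. Anal. 197 (2010), 139--177.
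\bibitem{FKN} R. L. Frank, R. Killip and P. T. Nam, \emph{Nonexistence of large nuclei in the liquid drop model}, Lett. Math. Phys. 106 (2016), 1033--1036.
\bibitem{FLLS} R. L. Frank, M. Lewin, E. H. Lieb and R. Seiringer, \emph{A positive density analogue of the Lieb--Thirring inequality}, Duke Math. J. 162 (2013), 435--495.
\bibitem{FLS} R. L. Frank, E. H. Lieb and R. Seiringer, \emph{Binding of polarons and atoms at threshold}, Comm. Math. Phys. 313 (2012), 405--424.
\bibitem{FLST} R. L. Frank, E. H. Lieb, R. Seiringer and L. E. Thomas, \emph{Stability and absence of binding for multi-polaron systems}, Publ. Math. IH\'ES 113 (2011), 39--67.
\bibitem{GM} M. Griesemer and J. S. M\o ller, \emph{Bounds on the minimal energy of translation invariant $N$-polaron systems}, Comm. Math. Phys. 297 (2010), 283--297.
\bibitem{HLS} C. Hainzl, M. Lewin and \'E. S\'er\'e, \emph{Self-consistent solution for the polarized vacuum in a no-photon QED model}, J. Phys. A 38 (2005), 4483--4499.
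\bibitem{Levitt} A. Levitt, \emph{Screening in the finite-temperature reduced Hartree--Fock model}, Arch. Ration. Mech. Anal. 238 (2020), 901--927.
\bibitem{Lewin} M. Lewin, \emph{Geometric methods for nonlinear many-body quantum systems}, J. Funct. Anal. 260 (2011), 3535--3595.
\bibitem{LLS} M. Lewin, E. H. Lieb and R. Seiringer, \emph{Statistical mechanics of the uniform electron gas}, J. \'Ec. polytech. Math. 5 (2018), 79--116.
\bibitem{LR1} M. Lewin and N. Rougerie, \emph{Derivation of Pekar's polarons from a microscopic model of quantum crystal}, SIAM J. Math. Anal. 45 (2013), 1267--1301.
\bibitem{LR2} M. Lewin and N. Rougerie, \emph{On the binding of polarons in a mean-field quantum crystal}, ESAIM Control Optim. Calc. Var. 19 (2013), 629--656; arXiv:1202.5103.
\bibitem{Lieb} E. H. Lieb, \emph{Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation}, Stud. Appl. Math. 57 (1977), 93--105.
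\bibitem{LS} E. H. Lieb and R. Seiringer, \emph{The Stability of Matter in Quantum Mechanics}, Cambridge University Press, 2010.
\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, I and II}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 109--145 and 223--283.
\bibitem{Simon} B. Simon, \emph{Schr\"odinger semigroups}, Bull. Amer. Math. Soc. 7 (1982), 447--526.
\bibitem{Stein} E. M. Stein, \emph{Note on singular integrals}, Proc. Amer. Math. Soc. 8 (1957), 250--254.
\bibitem{Thomas} L. E. Thomas, \emph{Time dependent approach to scattering from impurities in a crystal}, Comm. Math. Phys. 33 (1973), 335--343.
\end{thebibliography}

\end{document}
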